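\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\conv}{conv}

\title{Flats in non-negatively curved GKM manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-negatively curved GKM manifolds in which no weight at a fixed point is an integral combination of two others. This class contains all non-negatively curved GKM$_3$ manifolds, as well as actions of two-dimensional tori in arbitrarily high dimensions. We show that any two fixed points are opposite corners of a totally geodesic flat box.

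In dimension $2n$ this gives the sharp bound $2^n$ for the total Betti number. If the total Betti number exceeds $3\cdot 2^{n-2}$, the manifold is equivariantly diffeomorphic to a quotient of $(S^3)^n$ by a free linear torus action. The main tool needs no symmetry: in non-negative curvature, orthonormal vectors which pairwise span flats span a flat.
\end{abstract}

\section{Introduction}

Two conjectures guide the study of the topology of closed non-negatively curved manifolds. Gromov \cite{Gro81} conjectured that the total Betti number $b(M)=\sum_i b_i(M)$ is at most $2^{\dim M}$. Bott conjectured that $M$ is rationally elliptic if it is simply connected. For a manifold of dimension $2n$ without odd cohomology, ellipticity implies the much stronger bound $b(M)\le 2^n$, see \cite[\S 32]{FHT}. Much of the evidence comes from isometric torus actions, for example in dimension four \cite{HK89}, \cite{SY94}, and for tori of half the dimension of the manifold \cite{Wie15}, \cite{ES21}.

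GKM actions allow one to keep the rank of the torus fixed while the dimension grows. An action of a torus $T$ on a closed orientable manifold $M$ is GKM$_k$ if $H^{odd}(M)=0$, the fixed point set is finite, and any $k$ weights at a fixed point are linearly independent. The fixed points and the invariant two-spheres joining them then form the GKM graph, which determines the rational cohomology ring \cite{GKM}.

Goertsches and Wiemeler determined this ring for positively curved GKM$_3$ manifolds \cite{GW15} and for non-negatively curved GKM$_4$ manifolds \cite{GW22}. In the second case it is the ring of a finite quotient of a torus manifold, and either $b(M)\le 3\cdot2^{n-2}$ or $b(M)=2^n$. Their proof uses the curvature to bound the size of the two-dimensional faces of the graph, and continues with a combinatorial analysis of the three-dimensional faces. So it does not determine the metric or the diffeomorphism type. It also does not apply to GKM$_3$ manifolds such as the complex and quaternionic Grassmannians, whose graphs need not have three-dimensional faces through three given edges.

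In this paper we replace the three-dimensional faces by a geometric argument. It works under a condition which is even weaker than GKM$_3$. We call an action \emph{weakly GKM$_3$} if it is GKM$_2$ and no weight at a fixed point is an \emph{integral} linear combination of two other weights at that point. A two-dimensional torus can act in this way in every dimension $2n\geq 4$. By a \emph{flat} we mean a totally geodesic isometric immersion $\R^d\to M$.

\begin{theorem}\label{thm:box}
Let $M$ be a weakly GKM$_3$ manifold with an invariant metric of non-negative curvature. Let $p,q$ be fixed points at distance $d\ge 1$ in the GKM graph. Then there are a flat $\R^d\to M$ and a rectangular box $B\subset\R^d$ such that the corners of $B$ are mapped to fixed points, its sides are mapped to meridians of invariant two-spheres, and two opposite corners are mapped to $p$ and $q$.
\end{theorem}

For Hermitian symmetric spaces such boxes are familiar from the polysphere theorem \cite{Wol72}. Here they are forced by the curvature condition, with no homogeneity assumption. As a consequence, the Betti numbers are controlled by the dimension of the flats.

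\begin{theorem}\label{thm:betti}
Let $M^{2n}$ be as in Theorem~\ref{thm:box}. Suppose that there is a fixed point through which no flat of dimension greater than $r$ passes. Then
\[
b_2(M)\le r\qquad\text{and}\qquad b(M)\le\sum_{j=0}^{r}\binom nj .
\]
Without any assumption on flats, $b_2(M)\le n$ and $b(M)\le 2^n$.
\end{theorem}

The last two bounds are those predicted by Bott's conjecture. For comparison, Perelman's bound on the number of extremal points of an Alexandrov space (see \cite{Leb15}), applied to $M/T$, gives $b(M)\le 2^{2n-\dim T}$. The first part of the theorem applies, for instance, if the $r$-th intermediate Ricci curvature is positive at a single fixed point.

Near the upper bound we obtain the manifold itself, together with its action.

\begin{theorem}\label{thm:rigid}
Let $M^{2n}$, $n\ge2$, be as in Theorem~\ref{thm:box}. Assume that $b(M)>3\cdot2^{n-2}$ or that $b_2(M)=n$. Then $M$ is equivariantly diffeomorphic to $(S^3)^n/K$, where $K\cong T^n$ is a freely acting subtorus of $T^{2n}$, and $T$ acts through a homomorphism $T\to T^{2n}/K$. In particular, $M$ is simply connected and rationally elliptic, and the action extends to a smooth action of an $n$-dimensional torus.
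\end{theorem}

So the conclusion of the classification of torus manifolds in \cite{Wie15}, which starts from a torus of rank $n$, is reached here from a torus whose rank may be two. For GKM$_4$ actions, \cite{GW22} gives the rational cohomology ring in this situation. Theorem~\ref{thm:rigid} follows from Theorem~\ref{thm:model}, which has no cohomological hypothesis.

All these results rest on the following general statement. We say that a subspace $E\subset T_pM$ is \emph{flat} if $\exp_p|_E$ is a flat.

\begin{theorem}\label{thm:flat}
Let $M$ be a closed manifold of non-negative sectional curvature, and let $v_1,\dots,v_d\in T_pM$ be orthonormal. If any two of the $v_i$ span a flat subspace, then all of them together span a flat subspace.
\end{theorem}

The local step in its proof, Lemma~\ref{lem:hull}, is a form of the equality case in the inequality of Lang--Schroeder \cite{LS97} and Sturm \cite{Stu99}; see \cite{Yok12} and \cite{AKP11} for such rigidity statements. The additional work lies in passing from small simplices to complete flats. Three further ingredients have predecessors. The treatment of the two-dimensional faces follows \cite{Wie15} and \cite{GW22}. The induction on the distance in the graph resembles Mulder's characterisation of cubes \cite{Mul79}. The convexity argument in Lemma~\ref{lem:regular} is modelled on the theory of isoparametric submanifolds \cite{PT88}.

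We do not prove Bott's conjecture for all GKM$_3$ manifolds. Ellipticity is obtained only in the situation of Theorems~\ref{thm:rigid} and~\ref{thm:model}, and otherwise we do not determine the cohomology ring.

Section~\ref{sec:prelim} collects what we need about GKM manifolds and their faces. Theorem~\ref{thm:flat} is proved in Section~\ref{sec:flats}, and Theorem~\ref{thm:box} in Section~\ref{sec:boxes}. The bounds on the Betti numbers are derived in Section~\ref{sec:betti}. In Section~\ref{sec:model} we construct the model and prove Theorem~\ref{thm:rigid}. Section~\ref{sec:examples} contains examples. They show that the bounds are attained and that the condition on the weights cannot be dropped.

All manifolds are connected, and cohomology has rational coefficients.

\section{Preliminaries}\label{sec:prelim}

\subsection{GKM manifolds}

Let a torus $T$ act isometrically on a closed orientable manifold $M^{2n}$, with finite non-empty fixed point set. We regard the weights at a fixed point as elements of the character lattice of $T$, defined up to sign.

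\begin{definition}
The action is \emph{weakly $3$-independent} if at every fixed point the $n$ weights are pairwise linearly independent, and none of them is an integral combination of two others. It is \emph{weakly GKM$_3$} if in addition $H^{odd}(M)=0$.
\end{definition}

Assume that the action is weakly $3$-independent. Let $\alpha$ be a weight at a fixed point $p$. The component through $p$ of the fixed point set of the subtorus $(\ker\alpha)^0$ is a totally geodesic orientable surface with a non-trivial circle action. So it is a sphere of revolution, whose poles are $p$ and another fixed point. The fixed points and these spheres are the vertices and edges of an $n$-valent graph $\Gamma$.

For an oriented edge $e$ at $p$ we write $S_e$ for its sphere, $V_e\subset T_pM$ for its weight space, $\alpha_e$ for its weight and $t(e)$ for its end point. The opposite edge is $\bar e$. The geodesics from $p$ to $t(e)$ which run once along $S_e$ are the \emph{meridians} of $e$. They have a common length $\ell(e)$. If a meridian is extended to a complete geodesic, it meets fixed points exactly at the integral multiples of $\ell(e)$.

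\begin{theorem}[{\cite[Theorem 7.2]{GKM}}]\label{thm:gkm}
If $H^{odd}(M)=0$, then restriction to the fixed points identifies $H_T^*(M)$ with the algebra of maps $u\colon M^T\to H^*(BT)$ such that $\alpha_e$ divides $u(p)-u(t(e))$ for every edge $e$ at every vertex $p$.
\end{theorem}

In this case $H^*_T(M)$ is a free $H^*(BT)$-module, and $H^*(M)$ is its quotient by the ideal generated by $H^2(BT)$. Hence $\Gamma$ is connected, and its number of vertices is $b(M)=\chi(M)$.

\subsection{Faces}

Let $e\ne f$ be edges at $p$, and put $H=\ker\alpha_e\cap\ker\alpha_f$. The characters which vanish on $H$ form the lattice $\Z\alpha_e+\Z\alpha_f$. By weak $3$-independence, the component $N$ of $M^H$ through $p$ therefore has tangent space $V_e\oplus V_f$. It is a closed totally geodesic four-manifold on which the two-torus $T/H$ acts effectively. We call $N$ the \emph{face} spanned by $e$ and $f$.

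At each of its fixed points $N$ contains exactly two edges, and it is the face spanned by them. Let $\nabla_ef$ be the edge of $N$ at $t(e)$ other than $\bar e$. Since $S_e$ and $N$ are totally geodesic,
\begin{equation}\label{eq:transport}
\text{parallel transport along any meridian of $e$ maps $V_f$ onto $V_{\nabla_ef}$.}
\end{equation}

\begin{definition}
Two distinct edges $e,f$ at $p$ form a \emph{flat pair} if unit vectors $v\in V_e$ and $w\in V_f$ span a flat subspace.
\end{definition}

The torus acts transitively on such pairs $(v,w)$, so the choice does not matter. The following lemma is the Gauss--Bonnet argument used in \cite{Wie15} and \cite{GW22}, together with its equality case.

\begin{lemma}\label{lem:face}
Assume that $M$ is non-negatively curved. Then the edges of a face form a cycle of length two, three or four. If the length is four, adjacent edges of the face form flat pairs.
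\end{lemma}

\begin{proof}
The quotient $Q=N/T$ of a face $N$ is a two-dimensional Riemannian orbifold, as is every quotient of cohomogeneity two \cite{LT10}. It has non-negative curvature by O'Neill's formula. The fixed points are corners of angle $\pi/2$, and the edges are geodesic boundary arcs. The boundary component through a fixed point is thus a cycle of $m\ge2$ edges.

By the Gauss--Bonnet theorem, $m/4$ is at most the Euler characteristic of the surface underlying $Q$. So $Q$ is a disc bounded by this cycle, and $m\le4$. If $m=4$, then $Q$ is flat and has no singular points in its interior. In other words, $Q$ is a Euclidean rectangle, and the orbits over its interior are principal.

Assume that $m=4$. In O'Neill's formula the curvature of $Q$ is a sum of two non-negative terms, so the integrability tensor vanishes. Hence there is a horizontal section $\sigma$ over the interior of $Q$. It extends continuously to a distance preserving map $Q\to N$ which sends the sides to meridians. Near each point of $Q$ it is the composition of a linear isometry with the exponential map. Along a side, the inward normal of $Q$ is sent to a normal vector of the corresponding sphere.

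This sphere is fixed by a circle in $T/H$, and the involution in that circle acts as $-1$ on its normal bundle in $N$. The four involutions commute. So they define a homomorphism to $T/H$ from the group generated by the reflections in the sides of $Q\subset\R^2$. Extend $\sigma$ equivariantly to $\R^2$. By the local description above, the extension is again a linear isometry followed by the exponential map near every point, including the sides and corners. It is therefore a flat, and at each corner it is tangent to the two edges.
\end{proof}

\section{Constructing flats}\label{sec:flats}

In this section $M$ is any closed manifold of non-negative curvature, and $\iota$ is its injectivity radius. We use Toponogov's theorem in the form
\begin{equation}\label{eq:hinge}
d(\exp_xu,\exp_xw)\le|u-w|,
\end{equation}
which holds whenever the geodesics with initial vectors $u,w\in T_xM$ are minimal on $[0,1]$.

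\begin{lemma}\label{lem:hull}
Let $A\subset T_xM$ be a finite set of vectors of length less than $\iota$. If $\exp_x$ preserves distances on $A$, then it preserves distances on $\conv A$.
\end{lemma}

\begin{proof}
Let $A=\{a_1,\dots,a_s\}$, and let $w=\sum\lambda_ia_i$ with $\lambda_i>0$ and $\sum\lambda_i=1$. Put $y=\exp_xw$, and let $u_i\in T_yM$ be the initial vector of a minimal geodesic $[0,1]\to M$ from $y$ to $\exp_xa_i$. Applying \eqref{eq:hinge} at $x$ and at $y$ gives
\[
|u_i|\le|w-a_i|,\qquad |u_i-u_j|\ge|a_i-a_j|.
\]
Therefore
\begin{align*}
\sum_i\lambda_i|u_i|^2&=\Big|\sum_i\lambda_iu_i\Big|^2+\frac12\sum_{i,j}\lambda_i\lambda_j|u_i-u_j|^2\\
&\ge\frac12\sum_{i,j}\lambda_i\lambda_j|a_i-a_j|^2=\sum_i\lambda_i|w-a_i|^2 .
\end{align*}
It follows that $|u_i|=|w-a_i|$ for all $i$. So $\exp_x$ preserves distances on $A\cup\{w\}$.

Every point in the relative interior of $\conv A$ is a convex combination, with positive coefficients, of the points of $A\cup\{w\}$. Repeating the argument, we see that $\exp_x$ preserves the distance between any two relative interior points. The lemma follows by continuity.
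\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Identify the span of the $v_i$ with $\R^d$, $d\geq 2$, and let $\varphi\colon\R^d\to M$ be the restriction of $\exp_p$. Let $U\subset\R^d$ be the open set of points near which $\varphi$ is a totally geodesic isometric immersion. We have to show that $U=\R^d$.

Call a segment \emph{good} if it is contained in $U$ or in a two-dimensional coordinate plane. A good segment is mapped to a geodesic of the same length. If this length is less than $\iota$, the distance between the end points is preserved. Lemma~\ref{lem:hull}, applied to $\{\pm\varepsilon v_1,\dots,\pm\varepsilon v_d\}$, thus shows that $0\in U$.

Suppose that $U\ne\R^d$. Choose a point $z\notin U$ at which the proper function
\[
\psi(w)=\sum_i\log(1+|w_i|)
\]
attains its minimum on $\R^d\setminus U$. After changing signs of the $v_i$ we may assume that all $z_i\ge0$. Put $S=\{i: z_i>0\}$ and $m=|S|\ge1$. The point $z$ lies on the boundary of the convex polytope
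\[
P=\Big\{w:\ \sum_i\frac{|w_i|-z_i}{1+z_i}\le0\Big\}.
\]
As $\log(1+s)$ is strictly concave, we have $\psi(w)<\psi(z)$ for all $w\in P$, unless $|w_i|=z_i$ for every $i$. So there is an open ball $D$ around $z$, of diameter less than $\iota$, with
\begin{equation}\label{eq:punctured}
(P\cap D)\setminus\{z\}\subset U .
\end{equation}

We now construct a finite set $A\subset D$ such that $z$ is an interior point of $\conv A$ and all segments between points of $A$ are good. The face of $P$ which has $z$ in its relative interior is an $(m-1)$-simplex in $\R^S$. Inside this face and inside $D$, choose an $(m-1)$-simplex with vertices $a_1,\dots,a_m$ which has $z$ in its relative interior. For $m=1$ this means $a_1=z$. Next choose $\sigma,\tau>0$ such that the points
\[
c=(1-\sigma)z,\qquad c_j^\pm=c\pm\tau v_j\quad(j\notin S)
\]
lie in $D$ and in the interior of $P$. For small $\eta>0$ put $a_i'=(1+\eta)a_i$, and let $A$ consist of $c$, the $c_j^\pm$ and the $a_i'$. The point $z$ is interior to the simplex in $\R^S$ spanned by $c$ and the $a_i'$. Hence it is an interior point of $\conv A$.

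By \eqref{eq:punctured}, the following segments lie in $U$:
\begin{itemize}
\item the segments between any two of the points $c,c_j^\pm$;
\item if $m\ge2$, the segments from $a_i$ to $c$ and to $c_j^\pm$;
\item if $m\ge3$, the segments between any two of the $a_i$.
\end{itemize}
Since $U$ is open, this remains true for the $a_i'$ in place of the $a_i$ when $\eta$ is small. If $m=2$, the only remaining segment is $[a_1',a_2']$, which lies in the coordinate plane $\R^S$. If $m=1$, the remaining segments join $a_1'$ to $c$ and to the $c_j^\pm$, and each of them lies in a coordinate plane. So all segments between points of $A$ are good, and $\varphi$ preserves distances on $A$.

Since $c\in U$, the differential $d\varphi_c$ is a linear isometric embedding. Define
\[
F(w)=\exp_{\varphi(c)}\big(d\varphi_c(w-c)\big).
\]
Then $F=\varphi$ near $c$. Also $F=\varphi$ on $A$, because the segments from $c$ to the other points of $A$ are good. By Lemma~\ref{lem:hull}, $F$ preserves distances on $\conv A$. So it is a totally geodesic isometric immersion on the interior of $\conv A$.

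It remains to compare $F$ and $\varphi$ near $z$. Choose $\sigma'$ slightly smaller than $\sigma$. Then $(1-\sigma')z$ is an interior point of $\conv A$, and $F=\varphi$ in a neighbourhood of it. For $w$ close to $z$, both $F$ and $\varphi=\exp_p$ map the radial segment $[(1-\sigma')w,w]$ to a geodesic. These geodesics agree near their initial point, so $F(w)=\varphi(w)$. Thus $z\in U$, a contradiction.
\end{proof}

\section{Flat boxes in GKM manifolds}\label{sec:boxes}

From now on $M^{2n}$ is closed, orientable and non-negatively curved, and $T$ acts isometrically and weakly $3$-independently. We first show that opposite edges in a flat have the same length.

\begin{lemma}\label{lem:length}
If $e,f$ is a flat pair, then so is $\bar e,\nabla_ef$, and $\ell(\nabla_ef)=\ell(f)$.
\end{lemma}

\begin{proof}
Choose unit vectors $v\in V_e$ and $w\in V_f$, and put $\varphi(s,t)=\exp_p(sv+tw)$. The coordinate fields of a flat are parallel. By \eqref{eq:transport}, at the point $(\ell(e),0)$ they lie in $V_{\bar e}$ and $V_{\nabla_ef}$. This proves the first claim.

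It also shows that $t\mapsto\varphi(\ell(e),t)$ is an extended meridian of $\nabla_ef$. In the same way $s\mapsto\varphi(s,\ell(f))$ is an extended meridian of $\nabla_fe$. These two geodesics meet orthogonally at $y=\varphi(\ell(e),\ell(f))$. A point which is not fixed lies on at most one of the invariant spheres, and on only one meridian of that sphere. Hence $y$ is a fixed point, and $\ell(f)$ is a positive integral multiple of $\ell(\nabla_ef)$. The same argument for the pair $\bar e,\nabla_ef$ shows that $\ell(\nabla_ef)$ is a multiple of $\ell(f)$.
\end{proof}

We call a set of edges at a fixed point \emph{flat} if any two of its elements form a flat pair. Let $\{e_1,\dots,e_d\}$ be a flat set at $p$, and choose unit vectors $v_j\in V_{e_j}$. By Theorem~\ref{thm:flat},
\[
\varphi\colon\R^d\to M,\qquad\varphi(r)=\exp_p\Big(\sum_jr_jv_j\Big)
\]
is a flat. We call its restriction to $B=\prod_j[0,\ell(e_j)]$ a \emph{box} spanned by the $e_j$.

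\begin{lemma}\label{lem:box}
Every corner $x$ of $B$ is mapped to a fixed point. The $d$ sides of $B$ at $x$ are mapped to meridians of $d$ distinct edges, which form a flat set at $\varphi(x)$. These fixed points and edges do not depend on the choice of the $v_j$.
\end{lemma}

\begin{proof}
The assertions hold for $x=0$. Suppose that they hold at a corner $x$, with edges $f_1,\dots,f_d$, and let $x'$ be the adjacent corner in the $j$-th direction. Then $\varphi(x')=t(f_j)$, and the side from $x'$ to $x$ is a meridian of $\bar f_j$.

For $i\ne j$, the $i$-th coordinate field is parallel along this side. By \eqref{eq:transport} its value at $x'$ lies in the weight space of $\nabla_{f_j}f_i$. By Lemma~\ref{lem:length} this edge has the same length as $f_i$. So the $i$-th side at $x'$ is one of its meridians. The edges at $x'$ are distinct and do not depend on the $v_j$. They form a flat set, because every coordinate plane through $x'$ is mapped to a flat.
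\end{proof}

In particular a flat set $\mathcal F$ at $p$ determines a fixed point, the image of the corner opposite to $0$. We denote it by $p(\mathcal F)$ and put $p(\emptyset)=p$. Lemma~\ref{lem:box} also shows that a box is spanned by the edges at any one of its corners. The next statement contains Theorem~\ref{thm:box}, since $\Gamma$ is connected when $H^{odd}(M)=0$.

\begin{theorem}\label{thm:corner}
Let $p$ and $q$ be vertices at distance $d$ in $\Gamma$. Then there is a flat set $\mathcal F$ of $d$ edges at $p$ with $q=p(\mathcal F)$. Moreover, at least $d$ edges at $q$ end in vertices at distance $d-1$ from $p$.
\end{theorem}

\begin{proof}
We show by induction on $d$ that $p$ and $q$ are opposite corners of a $d$-dimensional box. Both claims follow from this. For $d\le1$ there is nothing to prove.

Let $e$ be an edge from $q'$ to $q$, where $q'$ has distance $d-1$ from $p$. By induction there is a flat set $\{f_1,\dots,f_{d-1}\}$ at $q'$ spanning a box whose opposite corner is $p$. Each $t(f_i)$ is joined to $p$ by $d-2$ sides of this box. So $t(f_i)$ and $t(e)=q$ are neither equal nor adjacent in $\Gamma$. Hence $e\ne f_i$, and the face spanned by $e$ and $f_i$ is neither a biangle nor a triangle. By Lemma~\ref{lem:face}, $e$ and $f_i$ form a flat pair.

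Thus $\{e,f_1,\dots,f_{d-1}\}$ is a flat set at $q'$. It spans a $d$-dimensional box, in which
\[
(\ell(e),0,\dots,0)\qquad\text{and}\qquad(0,\ell(f_1),\dots,\ell(f_{d-1}))
\]
are opposite corners. They are mapped to $q$ and $p$.
\end{proof}

\section{Upper bounds for the Betti numbers}\label{sec:betti}

In this section the action is weakly GKM$_3$. For a fixed point $p$ let $\Delta_p$ be the graph whose vertices are the $n$ edges of $\Gamma$ at $p$, two of them being joined if they do \emph{not} form a flat pair. The flat sets at $p$ are the independent sets of $\Delta_p$.

\begin{theorem}\label{thm:count}
For every fixed point $p$, the total Betti number $b(M)$ is at most the number of flat sets at $p$, the empty set included. The second Betti number $b_2(M)$ is at most the number of components of $\Delta_p$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:corner}, the map $\mathcal F\mapsto p(\mathcal F)$ from the flat sets at $p$ to the fixed points is surjective. This proves the first claim.

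By Theorem~\ref{thm:gkm} we can identify $H^2(M)$ with the space of classes $u\in H^2_T(M)$ with $u(p)=0$. For such a class and an edge $e$ at $p$ we have $u(t(e))=c_e\alpha_e$ with $c_e\in\Q$.

Suppose that $e$ and $f$ are joined in $\Delta_p$. By Lemma~\ref{lem:face} they span a biangle or a triangle. In the first case $c_e\alpha_e=c_f\alpha_f$, so $c_e=c_f=0$. In the second case $c_e\alpha_e-c_f\alpha_f$ is a multiple of the weight of the third edge. That weight is proportional to neither $\alpha_e$ nor $\alpha_f$. So in both cases $c_e=0$ if and only if $c_f=0$.

Choose one edge $e$ in each component of $\Delta_p$, and assume that the corresponding numbers $c_e$ vanish. Then $u$ vanishes at $p$ and at all its neighbours. Let $q$ have distance $d\ge2$ from $p$, and assume inductively that $u$ vanishes at distance $d-1$. By Theorem~\ref{thm:corner}, the linear form $u(q)$ is divisible by two linearly independent weights, so it is zero. Hence $u=0$, and the second claim follows.
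\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:betti}]
A flat set of $d$ edges at $p$ gives a $d$-dimensional flat through $p$. So if there is no flat of dimension greater than $r$ through $p$, all flat sets at $p$ have at most $r$ elements. One edge from each component of $\Delta_p$ gives a flat set, so $\Delta_p$ has at most $r$ components. The first two bounds now follow from Theorem~\ref{thm:count}. The other two follow from it because $\Delta_p$ has $n$ vertices.
\end{proof}

\section{A model}\label{sec:model}

In this section we do not assume anything about the cohomology of $M$. We prove the following theorem. By Lemma~\ref{lem:face}, its hypothesis holds if every face through $p$ contains four fixed points.

\begin{theorem}\label{thm:model}
Let a torus $T$ act isometrically and weakly $3$-independently on a closed orientable manifold $M^{2n}$ of non-negative curvature, $n\ge2$. Suppose that at some fixed point $p$ any two edges form a flat pair. Then there are a subtorus $K\cong T^n$ of $T^{2n}$ acting freely on $(S^3)^n$, a homomorphism $T\to T^{2n}/K$, and a $T$-equivariant smooth covering $(S^3)^n/K\to M$.
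\end{theorem}

Let $e_1,\dots,e_n$ be the edges at $p$. Put $\ell_j=\ell(e_j)$ and $B=\prod_j[0,\ell_j]$. Identify each $V_{e_j}$ isometrically with $\C$, and define
\[
\Phi\colon T^n\times\R^n\to M,\qquad\Phi(\theta,r)=\exp_p(r_1\theta_1,\dots,r_n\theta_n),
\]
where $T^n=(S^1)^n\subset\C^n$. By Theorem~\ref{thm:flat}, each $\Phi_\theta=\Phi(\theta,\cdot)$ is a flat.

Let $x$ be a corner of $B$. By Lemma~\ref{lem:box}, $p_x=\Phi(\theta,x)$ is a fixed point which does not depend on $\theta$. The inward unit tangent vector $u_{x,j}(\theta)$ of the image of the $j$-th side lies in a weight space $V_{x,j}$, also independent of $\theta$. We have $T_{p_x}M=\bigoplus_jV_{x,j}$, and
\begin{equation}\label{eq:chart}
\Phi(\theta,r)=\exp_{p_x}\Big(\sum_j|r_j-x_j|\,u_{x,j}(\theta)\Big)\qquad\text{for }r\in B.
\end{equation}

The torus $T^n$ is not known to act on $M$. Nevertheless the vectors $u_{x,j}$ depend on $\theta$ as if it did. In this section we write characters multiplicatively.

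\begin{lemma}\label{lem:characters}
Identify $V_{x,j}$ isometrically with $\C$ in such a way that $u_{x,j}(1)=1$. Then $u_{x,1},\dots,u_{x,n}$ are characters of $T^n$ and form a basis of the character lattice. The circle
\[
C_{x,j}=\bigcap_{i\ne j}\ker u_{x,i}
\]
depends only on $j$ and $x_j$.
\end{lemma}

\begin{proof}
The identifications are unique up to complex conjugation, which does not affect the assertions. For $x=0$ the $u_{x,j}$ are the coordinate characters. Assume the first claim at $x$, and let $x'$ be the adjacent corner in the $j$-th direction.

For a unit vector $u\in V_{x,j}=\C$ let $P_u$ be the parallel transport along the meridian with initial vector $u$. Identify $V_{x',i}$ with $\C$ by $P_1$ for $i\ne j$, and by $-P_1$ for $i=j$. Let $T$ act on $V_{x,i}$ and $V_{x',i}$ by the characters $\beta_i$ and $\beta_i'$. For $t\in T$ we have
\[
P_{\beta_j(t)}=t\circ P_1\circ t^{-1}.
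\]
In particular $\beta_i'=\beta_i$ on $\ker\beta_j$. So $\beta_i'=\beta_i\beta_j^{c_i}$ for some $c_i\in\Z$. As $\beta_j$ is surjective, the displayed formula says that $P_u$ agrees on $V_{x,i}$ with multiplication by $u^{c_i}$, followed by $P_1$. Both $\ker\beta_j$ and $\ker\beta_j'$ are the kernel of the action on the sphere joining $p_x$ and $p_{x'}$. Hence $1+c_j=\pm1$.

Since the coordinate fields of $\Phi_\theta$ are parallel, we obtain
\[
u_{x',j}=u_{x,j}^{\pm1},\qquad u_{x',i}=u_{x,i}\,u_{x,j}^{c_i}\quad(i\ne j).
\]
This proves the first claim at $x'$. It also shows that $C_{x',i}=C_{x,i}$ for $i\ne j$, which gives the second claim.
\end{proof}

Let $D_x\subset T_{p_x}M$ be the set of vectors $w=(w_1,\dots,w_n)$ with $|w_j|<\ell_j$ for all $j$.

\begin{lemma}\label{lem:regular}
The differential of $\exp_{p_x}$ is invertible at every point of $D_x$.
\end{lemma}

\begin{proof}
Fix $\theta$. Let $R$ be the open set of points $r$ in the interior $B^\circ$ of $B$ for which $d\Phi$ is invertible at $(\theta,r)$. The map
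\[
(\theta,r)\mapsto\big(|r_j-x_j|\,u_{x,j}(\theta)\big)_j
\]
is a diffeomorphism from $T^n\times B^\circ$ onto the set of $w\in D_x$ with all $w_j\ne0$. By \eqref{eq:chart}, the set $R$ can therefore be tested with any of the maps $\exp_{p_x}$.

We first show that the components of $R$ are convex. A derivative of $\Phi$ in a direction of $T^n$ is a Jacobi field along each ray from $0\in\R^n$. It vanishes at $0$, and its covariant derivative there is normal to the flat. As the flat is totally geodesic, the field is normal to it everywhere.

Now let $a\in R$. Then $\theta'\mapsto\Phi(\theta',a)$ parametrises, near $\theta$, an $n$-dimensional submanifold $L$. Its normal spaces are the tangent spaces of the flats $\Phi_{\theta'}$. So $\Phi$ is the normal exponential map of $L$, with $r-a$ as normal coordinate. Hence a point $r\in B^\circ$ lies outside $R$ if and only if it is a focal point of $L$ along the geodesic $\Phi_\theta|_{[a,r]}$. By the Morse index theorem, the condition that $[a,r]$ has a focal point in its interior is open in $r$. Along a path $r(s)$ in $R$ starting at $a$, the condition $[a,r(s)]\subset R$ is therefore both open and closed in $s$. This proves convexity.

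Next consider a meridian with initial vector in $V_{x,j}$. For $i\ne j$, every vector of $V_{x,i}$ spans a flat with it, and so extends to a parallel Jacobi field. The remaining normal direction is spanned by the rotation field of the sphere, which vanishes only at the poles. So there are no conjugate points before the second pole, and $\exp_{p_x}$ is regular on $D_x\cap V_{x,j}$.

It follows that $R$ contains all points of $B^\circ$ which are sufficiently close to a side of $B$. These points form a connected set whose closure contains all corners. The component of $R$ containing them is open and convex, so it equals $B^\circ$.

Since $\theta$ was arbitrary, $\exp_{p_x}$ is regular at all $w\in D_x$ with non-zero components. Suppose that it were singular at some other $w\in D_x$. Then the geodesic with initial vector $(1+\varepsilon)w\in D_x$ would have positive index, and so would all nearby geodesics. But those whose initial vector has non-zero components have no conjugate points. This is a contradiction.
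\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Denote the circle $C_{x,j}$ by $C_j^0$ if $x_j=0$, and by $C_j^1$ if $x_j=\ell_j$. Write the elements of $T^{2n}$ as $a=(a_j^0,a_j^1)_j$. Let $\lambda\colon T^{2n}\to T^n$ be a homomorphism which maps the coordinate circle of $a_j^\epsilon$ isomorphically onto $C_j^\epsilon$, and put $K=\ker\lambda$.

For a corner $x$ we call the index $(j,0)$ \emph{near} if $x_j=0$, and the index $(j,1)$ \emph{near} if $x_j=\ell_j$. The other $n$ indices are \emph{far}. By Lemma~\ref{lem:characters}, $\lambda$ maps the product of the near circles isomorphically onto $T^n$. So $K$ projects isomorphically onto the product of the far circles.

Every point of $(S^3)^n\subset(\C^2)^n$ can be written as
\[
z_j^0=\sin\Big(\frac{\pi r_j}{2\ell_j}\Big)a_j^0,\qquad
z_j^1=\cos\Big(\frac{\pi r_j}{2\ell_j}\Big)a_j^1,\qquad r\in B,\ a\in T^{2n}.
\]
We put
\[
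\Psi(z)=\Phi(\lambda(a),r).
\]
The number $a_j^\epsilon$ is ambiguous only if $r_j=\epsilon\ell_j$. In that case \eqref{eq:chart}, for a corner with $x_j=r_j$, shows that $\Phi(\theta,r)$ does not change when $\theta$ is multiplied by an element of $C_j^\epsilon$. So $\Psi$ is well defined, and it is $K$-invariant.

Let $Z_x\subset(S^3)^n$ be the open set on which the far coordinates for $x$ are non-zero. These sets cover $(S^3)^n$. The group $K$ acts freely on $Z_x$, and each orbit contains exactly one point whose far coordinates are real and positive. The near coordinates $\zeta_1,\dots,\zeta_n$ of this point give a chart of $\tilde M=(S^3)^n/K$, with values in the open unit polydisc. By \eqref{eq:chart}, the map $\tilde M\to M$ induced by $\Psi$ is given in this chart by
\[
\zeta\mapsto\exp_{p_x}(w),\qquad w_j=\frac{2\ell_j}{\pi}\arcsin|\zeta_j|\cdot\Big(\frac{\zeta_j}{|\zeta_j|}\Big)^{\pm1}.
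\]
Here $\zeta\mapsto w$ is a diffeomorphism onto $D_x$. By Lemma~\ref{lem:regular}, $\tilde M\to M$ is a local diffeomorphism. As $\tilde M$ is compact, it is a covering.

Finally, the isotropy representation at $p$ is a homomorphism $\rho\colon T\to T^n\cong T^{2n}/K$, and $t\cdot\Phi(\theta,r)=\Phi(\rho(t)\theta,r)$ for $t\in T$. So the covering is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Let $p$ be a fixed point. If two edges at $p$ do not form a flat pair, then there are at most $3\cdot2^{n-2}$ flat sets at $p$, and $\Delta_p$ has at most $n-1$ components. By Theorem~\ref{thm:count} this contradicts either hypothesis. So Theorem~\ref{thm:model} applies, and $M=\tilde M/G$ for the finite deck group $G$ of the simply connected manifold $\tilde M=(S^3)^n/K$.

The manifold $\tilde M$ is quasitoric over the cube. So $\chi(\tilde M)=2^n$ and $b_2(\tilde M)=n$, and $H^*(\tilde M)$ is generated in degree two \cite{DJ91}. We have
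\[
b(M)=\chi(M)=2^n/|G|.
\]
If $b(M)>3\cdot2^{n-2}$, this forces $G$ to be trivial. If $b_2(M)=n$, then $G$ acts trivially on $H^2(\tilde M)$, and hence on all of $H^*(\tilde M)$. Then $b(M)=2^n$, and again $G$ is trivial. A free torus quotient of a product of spheres is rationally elliptic.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}
With their standard metrics and actions, $\C P^n$ and $(S^2)^n$ attain the bound for $b(M)$ in Theorem~\ref{thm:betti}, for $r=1$ and $r=n$ respectively. A product of $r$ complex projective spaces attains the bound for $b_2(M)$. The manifold $\C P^2\times(S^2)^{n-2}$ has total Betti number $3\cdot2^{n-2}$, so the threshold in Theorem~\ref{thm:rigid} cannot be lowered. For even $n$, the quotient of $(S^2)^n$ by the simultaneous antipodal map shows that the covering in Theorem~\ref{thm:model} can be non-trivial.
\end{example}

\begin{example}
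The weights at a fixed point of a complex Grassmannian are $x_i-x_j$, where $i\in I$ and $j\notin I$ for some index set $I$. For a quaternionic Grassmannian they are $x_i\pm x_j$, with the same range of indices. Any three of them are linearly independent, so our results apply to every invariant metric of non-negative curvature. Except for projective spaces, these actions are not GKM$_4$.
\end{example}

\begin{example}
Let $q_1,\dots,q_n$ be distinct primes, and let $T^2$ act on the $i$-th factor of $(S^2)^n$ with weight $\alpha_i=\big(\prod_{l\ne i}q_l\big)\cdot(1,i)\in\Z^2$. These weights are pairwise independent. For distinct $i,j,k$, the weights $\alpha_i$ and $\alpha_j$ are divisible by $q_k$, while $\alpha_k$ is not. So the action is weakly GKM$_3$. By Theorem~\ref{thm:betti}, every non-negatively curved metric invariant under this two-torus has an $n$-dimensional flat through each fixed point.
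\end{example}

\begin{example}
The flag manifold $SU(3)/T^2$ is a GKM$_2$ manifold with weights $\alpha$, $\beta$, $\alpha+\beta$. It has an invariant metric of positive curvature \cite{Wal72}, and hence no two-dimensional flats. But $b_2=2$, the total Betti number is $6>n+1$, and the GKM graph has vertices at distance two. So Theorem~\ref{thm:box} and the first part of Theorem~\ref{thm:betti} fail as soon as one weight is allowed to be the sum of two others.
\end{example}

\end{document}
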